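# Geometric corrections to the fluctuations of quasi-two-dimensional condensates, from pancake to toroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the shape of the trap enters the spectrum and the fluctuations of a large quasi-two-dimensional condensate. For a harmonic trap with a Gaussian barrier $U_0$, we prove that the lowest hydrodynamic frequency of every nonzero angular momentum, including the Kohn mode, decreases strictly with $U_0$. All radial frequencies increase once the hole has opened. For a general trap, we derive the bulk non-condensate density of Bogoliubov theory with error $o(\hbar\omega+k_BT)$, uniformly in temperature. It is the local-density value plus an explicit geometric term built from the Green function of sound waves. At $T=0$ this term lowers the depletion at the centre of a pancake and raises it logarithmically in a thin toroid. The non-condensate density of a pancake develops a central dip at $k_BT\approx0.191\mu$. In a toroid, the condensate and thermal maxima merge as the ratio of radius to width grows. The previously proposed criterion $\mu\ll U_0$ is neither necessary nor sufficient for this ratio to be large.

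## 1. Introduction

Long-wavelength phase fluctuations dominate the non-condensate density of a two-dimensional Bose gas [1], so this density is sensitive to the shape of the whole cloud. Roy and Angom [2] studied the effect numerically for 2000 sodium atoms, raising a Gaussian barrier $U_0$ until a pancake became a toroid. They found that the Kohn mode softens, that the radial modes eventually stiffen, and that the quantum depletion grows. They also found that the thermal cloud has a central dip in the pancake but peaks with the condensate in the toroid. They concluded that $\mu\ll U_0$ is necessary for a quasi-one-dimensional description, such as is used in studies of the Kibble–Zurek mechanism.

The spectrum of a large condensate is described by Stringari's hydrodynamic equation [3]. It has been studied for Mexican hat traps [4] and across the disk-to-ring transition [5], numerically and in limiting cases. Quantized hydrodynamics gives the low-energy part of the depletion [6] and the phase fluctuations of rings [7]. The works closest to ours are those of Boettcher and Holzmann [8] and of Brun and Dubail [9]. The first obtains phase correlations in a harmonic 2D trap from the static Green function of the sound operator. The second matches a regularized Green function to local amplitudes in trapped 1D gases. We borrow both ideas. To our knowledge, no earlier work derives the geometric part of the 2D non-condensate density from the full Bogoliubov–de Gennes (BdG) equations with a controlled error.

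Our main result is that, inside a large condensate in a general smooth trap,

$$\tilde n(x)=\frac{m}{2\pi\hbar^2}\Big[\tfrac12 gn_c(x)+\hbar\omega\,\mathcal C\Big(x,\frac{k_BT}{\hbar\omega}\Big)+o(\hbar\omega+k_BT)\Big].\tag{1}$$

Here $g$ is the 2D coupling and $\omega$ is the trap frequency. The function $\mathcal C$ is explicit and contains no adjustable cutoff. We evaluate it for the pancake and for the thin toroid. We also prove the monotonic softening of the Kohn mode in the hydrodynamic regime.

Section 2 sets up the formalism and compares the BdG and hydrodynamic Green functions. Section 3 contains the results, and Section 4 states their scope.

## 2. Theoretical methods

Let $R_0$ be a length of the order of the cloud size. We measure lengths in $R_0$, frequencies in $\omega$, and energies and temperatures in $m\omega^2R_0^2$. Then $\hbar\omega$ becomes $\varepsilon=\hbar/m\omega R_0^2$. The Thomas–Fermi limit is $\varepsilon\to0$ with the trap $V$ and the chemical potential $\mu$ fixed.

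We assume that $V$ is smooth and tends to infinity, that $\Omega=\{V<\mu\}$ is nonempty and connected, and that $\nabla V\ne0$ where $V=\mu$. No symmetry is required. We write $\rho=\mu-V$. The trap of [2],

$$V=\tfrac12r^2+U_0e^{-r^2/2\sigma^2},\tag{2}$$

is admissible when $\mu>\min V$ and $U_0\neq\mu$.

The *bulk* means any fixed compact subset of $\Omega$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on this subset, but not on $\varepsilon$, on temperature or on frequency. The symbol $\gamma$ denotes Euler's constant.

### 2.1. Bogoliubov formalism

Let $\phi^2=gn_c$, where $\phi>0$ solves the Gross–Pitaevskii equation $D\phi=0$. Here

$$D=h+W,\qquad B=D+2\phi^2,\qquad h=-\tfrac{\varepsilon^2}{2}\nabla^2,\qquad W=V-\mu+\phi^2 .$$

For $b=\phi\beta$ one has $\langle b,Db\rangle=\frac{\varepsilon^2}{2}\int\phi^2|\nabla\beta|^2$. With $p=u-v$ and $q=u+v$ real, the BdG equations read $Dq_j=E_jp_j$ and $Bp_j=E_jq_j$, with $\langle p_i,q_j\rangle=\delta_{ij}$. As in [2], the non-condensate density is

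$$\tilde n=\sum_{E_j>0}\big[N_ju_j^2+(N_j+1)v_j^2\big],\qquad N_j=(e^{E_j/T}-1)^{-1}.$$

Put $\chi=B^{-1}\phi$ and $Z=\langle\phi,\chi\rangle$. Estimates like part (i) of the next lemma are standard [10]. We include a proof for completeness.

**Lemma 1.** *For small $\varepsilon$:*

1. *(i) $\phi=\sqrt\rho+O(\varepsilon^2)$ and $W=O(\varepsilon^2)$ in the bulk, together with all derivatives;*
2. *(ii) $E_j\gtrsim\varepsilon$ for every $j$;*
3. *(iii) $Z\gtrsim1$, and $\chi=O(1)$ in the bulk.*

*Proof.* Put $d=|V-\mu|+\varepsilon^{2/3}$ and $\Omega_\varepsilon=\{V<\mu+2\varepsilon^{2/3}\}$. We first show that $\phi^2\asymp d$ on $\Omega_\varepsilon$.

The maximum principle gives $\phi^2\le\max\rho$. On a disk $|y|<R\asymp d(x)$ about $x$, the function $C\sqrt{d(x)}+C\varepsilon R/(R^2-|y|^2)$ is a supersolution. Hence $\phi^2\lesssim d+\varepsilon^2/d^2\lesssim d$.

If $\rho(x)\ge C\varepsilon^{2/3}$, take a disk about $x$ of radius $\asymp\rho(x)$ on which $\rho\ge\rho(x)/2$. Multiples of its first Dirichlet eigenfunction of height at most $\sqrt{\rho(x)}/2$ are strict subsolutions. Raising the height from zero gives $\phi(x)^2\ge\rho(x)/4$. In the remaining strip $|W|\lesssim\varepsilon^{2/3}$, so Harnack's inequality on the scale $\varepsilon^{2/3}$ extends the lower bound to $\Omega_\varepsilon$.

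(i) The difference $f=\phi-\sqrt\rho$ solves $hf+\phi(\phi+\sqrt\rho)f=O(\varepsilon^2)$. The coefficient of $f$ is bounded below in the bulk, so an exponential barrier gives $f=O(\varepsilon^2)$. The derivatives of $f$ are bounded by powers of $1/\varepsilon$ by elliptic estimates. Inductively, they solve equations of the same type, and the same barrier applies. Finally, $W=\varepsilon^2\nabla^2\phi/2\phi$.

(ii) Since $D\ge0$ and $D\ge V-\mu$, a small fixed $c>0$ gives

$$B\ge c(V-\mu)+2\phi^2\gtrsim d,\qquad\text{so that}\qquad\langle b,B^{-1}b\rangle\lesssim\int b^2/d .$$

Apply Hardy's inequality $\int_0^1\beta^2\le2\beta(1)^2+4\int_0^1z^2\beta'^2$ along the normals to $\partial\Omega_\varepsilon$, and Poincaré's inequality in the interior. After a suitable constant is subtracted from $\beta=b/\phi$, this gives

$$\int_{\Omega_\varepsilon}b^2/d\lesssim\int_{\Omega_\varepsilon}\beta^2\lesssim\int_{\Omega_\varepsilon}d\,|\nabla\beta|^2\lesssim\varepsilon^{-2}\langle b,Db\rangle .$$

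Next localize $D$ with a quadratic partition of unity that varies in the strip $\varepsilon^{2/3}<V-\mu<2\varepsilon^{2/3}$. The localization formula gives

$$\int_{\Omega_\varepsilon^c}d\,b^2\lesssim\langle b,Db\rangle+\varepsilon^{4/3}\int_{\Omega_\varepsilon}\beta^2 .$$

Since $1/d\le\varepsilon^{-4/3}d$, we conclude that

$$\min_{c}\langle b-c\phi,B^{-1}(b-c\phi)\rangle\lesssim\varepsilon^{-2}\langle b,Db\rangle .$$

For $b=q_j$ the minimum is at $c=0$, because $\langle q_j,\chi\rangle=0$. As $E_j^2=\langle q_j,Dq_j\rangle/\langle q_j,B^{-1}q_j\rangle$, (ii) follows.

(iii) Cauchy–Schwarz gives $Z\ge\|\phi\|^4/\langle\phi,B\phi\rangle\gtrsim1$. Also $\|\chi\|\lesssim\varepsilon^{-2/3}$, so the barrier used in (i) applies to $B\chi=\phi$. ∎

For $\nu>0$, consider the real symmetric operator

$$\mathcal S=\begin{pmatrix}-B&\nu\\ \nu&D\end{pmatrix}.$$

The diagonal blocks of its inverse are $-Y$ and $X$, where

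$$X=(D+\nu^2B^{-1})^{-1},\qquad Y=B^{-1}-\nu^2B^{-1}XB^{-1}.$$

Expanding in the eigenfunctions of $B^{1/2}DB^{1/2}$ gives

$$X=X'+\frac{|\phi\rangle\langle\phi|}{\nu^2Z},\qquad X'=\sum_j\frac{E_j|q_j\rangle\langle q_j|}{E_j^2+\nu^2},\qquad Y=\sum_j\frac{E_j|p_j\rangle\langle p_j|}{E_j^2+\nu^2}.\tag{3}$$

It also gives $\sum_j|p_j\rangle\langle q_j|=1-|\chi\rangle\langle\phi|/Z$. The sums in (3) define $X'$ and $Y$ for all real $\nu$.

Let $\nu_n=2\pi nT$, and recall that $\coth(E/2T)=2T\sum_{n\in\mathbb Z}E/(E^2+\nu_n^2)$. The non-condensate density matrix is therefore

$$\Gamma=\frac T2\sum_{n\in\mathbb Z}\big[X'(\nu_n)+Y(\nu_n)\big]-\frac12+\frac{|\chi\rangle\langle\phi|+|\phi\rangle\langle\chi|}{4Z},\tag{4}$$

as a form on smooth compactly supported functions. At $T=0$, $T\sum_n$ means $\int d\nu/2\pi$.

To take diagonal values, fix a bulk point $x$ and measure $y$ from $x$. Let $\eta_\delta(y)=\delta^{-2}\eta(y/\delta)$, where $\eta\ge0$ is smooth, radial, compactly supported and of unit mass. Define the finite part of an operator $O$ by

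$$[O]=\lim_{\delta,\delta'\to0}\Big(\pi\varepsilon^2\langle\eta_\delta,O\eta_{\delta'}\rangle+\iint\eta_\delta(y)\eta_{\delta'}(y')\log|y-y'|\Big).$$

For example, $(h+c)^{-1}$ has kernel $K_0(\sqrt{2c}\,|y-y'|/\varepsilon)/\pi\varepsilon^2$, so

$$[(h+c)^{-1}]=\log\big(2e^{-\gamma}\varepsilon/\sqrt{2c}\big).\tag{5}$$

We use two elementary facts repeatedly.

**(F1)** Let $O=\sum c_j|f_j\rangle\langle f_j|$, with $c_j\ge0$ and $f_j$ continuous. If $\langle\eta_\delta,O\eta_{\delta'}\rangle$ converges, then $(\sqrt{c_j}\langle f_j,\eta_\delta\rangle)_j$ is Cauchy in $\ell^2$. The limit is therefore $\sum c_jf_j(x)^2$. Convergence persists for any weights that are $O(c_j)$.

**(F2)** If $S$ is symmetric and invertible, $F=S\Psi+R$ and $F'=S\Psi'+R'$, then

$$\langle F,S^{-1}F'\rangle=\langle F,\Psi'\rangle+\langle\Psi,R'\rangle+\langle R,S^{-1}R'\rangle .\tag{6}$$

We always take $\Psi=\zeta\Psi_0$. Here $\Psi_0$ solves a constant-coefficient equation $S_0\Psi_0=F$, and $\zeta$ is a cutoff in $\Omega$, radial about $x$ and equal to one near $x$. Then

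$$R=-(S-S_0)\zeta\Psi_0-(S_0\zeta-\zeta S_0)\Psi_0 .$$

### 2.2. Hydrodynamic Green function

Let $A=-\nabla\cdot\rho\nabla$ be defined by the form $\int_\Omega\rho|\nabla f|^2$, on all $f\in L^2(\Omega)$ for which this is finite. Since $\rho$ vanishes linearly at the edge, truncation and a logarithmic cutoff show that $C_c^\infty(\Omega)$ is dense in this domain. Hardy's inequality shows that the spectrum is discrete. The eigenvalues $0=\omega_0^2<\omega_1^2\le\dots$, with normalized eigenfunctions $f_j$, are the squared hydrodynamic frequencies [3].

For $s\ge0$, let $G_s$ be the kernel of $(A+s^2)^{-1}$ with the constant mode removed. Define a length $\mathcal R$ and a function $\Theta$ by

$$2\pi\sqrt{\rho(y)\rho(y')}\,G_s(y,y')=\log\frac{\mathcal R(x,s)}{|y-y'|}+o(1)\quad(y,y'\to x),\qquad\Theta(x,s)=\log\frac{e^\gamma s\,\mathcal R(x,s)}{2\sqrt{\rho(x)}}.\tag{7}$$

In an infinite uniform gas $\Theta$ vanishes identically.

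**Lemma 2.** *$\mathcal R$ is well defined and continuous on $\Omega\times[0,\infty)$, and $|\Theta(x,s)|\le C/s^2$ for $s\ge1$. The constant depends only on the radius of a disk about $x$ in $\Omega$, and on bounds there for $1/\rho$, $\rho$ and the derivatives of $\rho$.*

*Proof.* Apply (6) to

$$H_s=\tfrac12\rho^{-1/2}(A+s^2)\rho^{-1/2}=-\tfrac12\nabla^2+\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}+\frac{s^2}{2\rho},$$

with $\Psi_0=k:=K_0(s|y|/\sqrt{\rho(x)})/\pi$. The residual lies in $L^2$ and depends continuously on the source point and on $s$. This gives (7) for $s>0$. By (F1),

$$\log\frac{\mathcal R(x,s)}{\mathcal R(x,s')}=2\pi\rho(x)\sum_{j\ge1}f_j(x)^2\Big(\frac1{\omega_j^2+s^2}-\frac1{\omega_j^2+s'^2}\Big),\tag{8}$$

which extends the result continuously to $s=0$.

For $s\ge1$ we have $\|k\|\lesssim s^{-1}$ and $\||y|k\|\lesssim s^{-2}$, and the cutoff terms are exponentially small. Thus $\|R\|\lesssim1$. Since $H_s^{-1}\le2\rho/s^2$, the last term of (6) is $O(s^{-2})$. In the middle term, the linear part of $1/\rho$ drops out by parity, which leaves $O(\int(1+s^2|y|^2)k^2)=O(s^{-2})$. The constant mode contributes $2\pi\rho(x)/s^2|\Omega|$, which is of the same order. ∎

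### 2.3. Comparison of the two Green functions

Put $\rho_0=\phi(x)^2$. Let $\mathcal S_0$, $X_0$ and $Y_0$ be obtained by freezing $W$ and $\phi^2$ at $x$.

**Lemma 3.** *There is a constant $M_0$ such that, for $\nu\ge M_0\varepsilon$ and all small $\delta,\delta'$,*

$$|\langle\eta_\delta,(X'-X_0)\eta_{\delta'}\rangle|+|\langle\eta_\delta,(Y-Y_0)\eta_{\delta'}\rangle|\lesssim\nu^{-2}.$$

*Both scalar products converge as $\delta,\delta'\to0$.*

*Proof.* Put $\theta=\min(\nu,1)$ and $\lambda=\nu\theta$. We use the dual norms

$$\|(a,b)\|_\theta^2=\theta^{-2}\|a\|^2+\|b\|^2,\qquad\|(f_1,f_2)\|_*^2=\theta^2\|f_1\|^2+\|f_2\|^2.$$

*Step 1: the true resolvent.* We have $Y\le B^{-1}\le1/2\phi^2$. Since $B\le D+C$, we also have

$$X\le\big(D+\nu^2(D+C)^{-1}\big)^{-1}\lesssim\theta^{-2}.$$

If $\mathcal S(a,b)=(0,f)$, then

$$2\|\phi a\|^2\le\langle a,Ba\rangle=\nu^2\langle b,B^{-1}b\rangle\le\langle f,Xf\rangle,$$

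which bounds the off-diagonal block. Hence, for sources supported in the bulk and for all $\nu>0$,

$$|\langle F,\mathcal S^{-1}F'\rangle|\lesssim\theta^{-2}\|F\|_*\|F'\|_* .\tag{9}$$

*Step 2: the frozen resolvent.* Let $P$ be the momentum, $e=|P|^2/2$ and $e'=e+W(x)$. The columns of the symbol of $\mathcal S_0^{-1}$ are $(-e',\nu)/\Delta$ and $(\nu,e'+2\rho_0)/\Delta$. For large $M_0$,

$$\Delta=e'(e'+2\rho_0)+\nu^2\asymp(e+\lambda)(e+1+\nu).$$

With the weights of $\|\cdot\|_\theta$, the two columns are $O(\theta^{-1}(e+1+\nu)^{-1})$ and $O((e+\lambda)^{-1})$. Each $P$-derivative improves these bounds by a factor $(e+\lambda)^{-1/2}$. For either column, Plancherel's theorem then gives, for the kernel $\Psi_0$,

$$\||y|\Psi_0\|_\theta+\||y|^2\nabla\Psi_0\|_\theta\lesssim\lambda^{-1}.\tag{10}$$

The first bound survives convolution with $\eta_\delta$. Indeed,

$$y(\Psi_0*\eta_\delta)=(y\Psi_0)*\eta_\delta+\Psi_0*(y\eta_\delta),$$

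where the symbol of $\Psi_0$ is $O(\lambda^{-1})$ and $\|y\eta_\delta\|$ is independent of $\delta$. The second bound is needed only on the support of $\nabla\zeta$, where it survives by Minkowski's inequality.

*Step 3: the residual.* The operator $\mathcal S-\mathcal S_0$ is diagonal. By Lemma 1, its entries are $O(|y|)$ and $O(\varepsilon^2|y|)$. Since $\varepsilon\lesssim\theta$, (10) gives $\|R\|_*\lesssim\theta^2/\lambda=\theta/\nu$. By (9), the last term of (6) is $O(\nu^{-2})$.

In the middle term of (6), the linear parts of the two entries drop out, because $\zeta$ and $\Psi_0*\eta_\delta$ are radial. Their remainders are $O(|y|^2)$ and $O(\varepsilon^2|y|^2)$. These remainders and the cutoff terms contribute $O(\theta^2/\lambda^2)=O(\nu^{-2})$.

The zero-mode term in (3) is $O(\nu^{-2})$ by Lemma 1. Finally, $\Psi$ and $R$ converge in $L^2$ as $\delta\to0$, so the limits exist. ∎

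**Lemma 4.** *Fix $M\ge M_0$. As $\varepsilon\to0$, uniformly for $0\le s\le M$ and $x$ in the bulk,*

$$[X'(\varepsilon s)]=\log\mathcal R(x,s)+o(1),\qquad[Y(\varepsilon s)]=\log\frac{e^{-\gamma}\varepsilon}{\sqrt{\rho(x)}}+O(M^{-2})+o(1).$$

*Proof.* The finite parts exist by Lemma 3, (3) and (F1).

By (3), $Y(M\varepsilon)\le Y(\varepsilon s)\le B^{-1}$. Apply (6) to the scalar operator $B$, frozen at $x$. Here $\||y|\Psi_0\|\lesssim1$ and $B^{-1}\le1/2\phi^2$, so (5) gives

$$[B^{-1}]=\log\big(e^{-\gamma}\varepsilon/\sqrt{\rho(x)}\big)+o(1).$$

The finite part $[Y_0(M\varepsilon)]$ has the same asymptotic value. Indeed, it differs from the finite part of the frozen $B^{-1}$ by $-\frac12\int de\,\nu^2/[\Delta(e'+2\rho_0)]=o(1)$. Lemma 3 now proves the claim for $Y$.

For $X'$, first fix $s>0$. Then $\varepsilon^2X(\varepsilon s)$ is the lower diagonal block of $S_\varepsilon^{-1}$, where

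$$S_\varepsilon=\begin{pmatrix}-B&s\\ s&\varepsilon^{-2}D\end{pmatrix}.\qquad\text{Its formal limit is}\qquad S=\begin{pmatrix}-2\rho&s\\ s&H_0\end{pmatrix}.$$

The corresponding block of $S^{-1}$ is $H_s^{-1}$.

We claim that $\langle F,S_\varepsilon^{-1}F\rangle\to\langle F,S^{-1}F\rangle$ for $F=(f_1,f_2)\in L^2$ supported in the bulk. Let $S_\varepsilon(a,b)=F$. By (9), $a$ and $b$ are bounded in $L^2_{\rm loc}(\Omega)$. With $\beta=b/\phi$, the energy identity gives

$$2\|\phi a\|^2+\tfrac12\int\phi^2|\nabla\beta|^2\le\langle b,f_2\rangle-\langle a,f_1\rangle\lesssim1.$$

Any weak limit therefore solves $S(a,b)=F$ in distributions. It satisfies $\sqrt\rho\,a\in L^2(\Omega)$ and $\int\rho|\nabla\beta|^2<\infty$. The first equation reads $s\beta=2\sqrt\rho\,a+f_1/\sqrt\rho$, so $\beta\in L^2(\Omega)$. Since $C_c^\infty(\Omega)$ is dense in the form domain of $A$, this solution is unique. The claim follows.

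Now apply (6) to $S_\varepsilon$ with a point source in the second component. Obtain $S_0$ by replacing $B$ with $h+2\rho_0$ and $D$ with $h$. Factor

$$e(e+2\rho_0)+\varepsilon^2s^2=(e+e_1)(e+e_2),\qquad e_1\sim\varepsilon^2s^2/2\rho_0,\quad e_2\to2\rho(x).$$

By partial fractions, $\Psi_0$ is a combination of two Bessel functions. It converges to $(sk/2\rho(x),\,k)$ in $L^2$, and in $C^1$ away from $x$, and the finite part of its second component converges too. By Lemma 1, the residuals converge in $L^2$. Thus (6) for $S_\varepsilon$ tends, term by term, to (6) for $S$. We obtain

$$[X'(\varepsilon s)]+\frac{\pi\rho_0}{s^2Z}\longrightarrow\log\mathcal R(x,s)+\frac{2\pi\rho(x)}{s^2|\Omega|}.\tag{11}$$

The argument allows $x$ to vary along a convergent sequence, so (11) is uniform in the bulk.

It remains to reach $s=0$. With $\hat E_j=E_j/\varepsilon$, (3) gives

$$[X'(\varepsilon s)]-[X'(\varepsilon)]=(1-s^2)\sum_j\frac{\pi E_jq_j(x)^2}{(\hat E_j^2+s^2)(\hat E_j^2+1)} .$$

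At $s=2$ this is bounded, by (11). Since $\hat E_j\gtrsim1$, it is then uniformly bounded and equicontinuous on $[0,M]$. Comparing the coefficients of $s^{-2}$ in (11) as $s\to0$ yields $Z\to|\Omega|/2$. Hence $[X'(\varepsilon s)]\to\log\mathcal R(x,s)$ for each $s>0$, and equicontinuity makes the convergence uniform on $[0,M]$. ∎

## 3. Results and discussions

### 3.1. Softening of the Kohn and surface modes

Consider the trap (2) with $\sigma$ and the Thomas–Fermi atom number fixed. In the variable $t=r^2/2$ it reads $V=t+U_0e^{-t/\sigma^2}$. Changing $U_0$ merely translates this function and adds a constant.

In the toroidal regime, let the edges be $t_1<t_2$. Put $\kappa=(t_2-t_1)/\sigma^2$ and $z=(t-t_1)/(t_2-t_1)$. The conditions $\rho(t_1)=\rho(t_2)=0$ give

$$\rho=U_c(1-e^{-\kappa z})-\kappa\sigma^2z,\qquad U_c=\frac{\kappa\sigma^2}{1-e^{-\kappa}},\qquad t_1=\sigma^2\log\frac{U_0}{U_c},\qquad\mu=U_c+t_1.\tag{12}$$

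The atom number fixes $\kappa$, and the hole opens at $U_0=U_c$.

Let $\varpi_l$ be the lowest hydrodynamic frequency with angular momentum $l\ge1$. The Kohn mode is $l=1$.

**Theorem 1.** *For every $\sigma$, every atom number and every $l\ge1$, $\varpi_l$ is a strictly decreasing function of $U_0$ on $[0,\infty)\setminus\{U_c\}$. For $U_0>U_c$, every nonzero $l=0$ frequency is strictly increasing, and*

$$\varpi_l^2\le\frac{l^2\max\rho}{2\sigma^2\log(U_0/U_c)}.$$

*Proof.* Write the radial function as $t^{l/2}F(t)$. The quadratic form of $A$ and the squared norm become

$$\mathcal E[F]=\int t^l\big(2t\rho F_t^2+lV_tF^2\big)\,dt,\qquad\int t^lF^2\,dt .$$

For $U_0\ne U_c$, the endpoints of this Sturm–Liouville problem are regular singular points. Its lowest eigenfunction $F$ is therefore positive and smooth up to them.

Let $U_0>0$, so that $V_t$ is strictly increasing. The eigenvalue equation has the two equivalent forms

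$$(2t^{l+1}\rho F_t)_t=t^l(lV_t-\varpi_l^2)F,\qquad\big(2\rho(lF+tF_t)\big)_t=-(lV_t+\varpi_l^2)F .$$

In the first form, the differentiated quantity vanishes at both ends, and its derivative changes sign once, from negative to positive. Thus $F_t<0$ in the interior, and $lV_t>\varpi_l^2$ at the outer edge. In the second form, the differentiated quantity is nonnegative at both ends, and its derivative can change sign only from positive to negative. Thus $lF+tF_t>0$ in the interior.

It follows that $J=-2t\rho F_t/F$ vanishes at both ends and satisfies

$$0<J<2l\rho,\qquad\varpi_l^2=\mathcal Q[J]:=lV_t+J_t+\frac Jt\Big(l-\frac J{2\rho}\Big).\tag{13}$$

Conversely, let $J$ be any Lipschitz function with $0\le J\le2l\rho$. Completing the square, as in Barta's method [11], gives

$$\mathcal E[F]=\int t^l\Big[2t\rho\Big(F_t+\frac{JF}{2t\rho}\Big)^2+\mathcal Q[J]F^2\Big]dt.\tag{14}$$

Take $0<U_0<\tilde U_0$, mark the quantities of the second trap with tildes, and put $t_0=\sigma^2\log(\tilde U_0/U_0)$. Then $\tilde V(t+t_0)=V(t)+t_0$. Equality of the atom numbers forces $\tilde\mu-t_0\le\mu$, so $\tilde\rho(t+t_0)\le\rho(t)$ on the second cloud for $t\ge0$.

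If $\tilde\mu-t_0=\mu$, the two profiles coincide on $t\ge0$. Otherwise the support of $\tilde\rho(\cdot+t_0)$ must extend into $t<0$. In either case, any part of the first cloud that is not covered by the shifted second cloud lies beyond its outer edge.

Set $J(t)=\tilde J(t+t_0)$, extended by zero. Where $J>0$, (13) gives $\mathcal Q[J]>\tilde\varpi_l^2$, because $t<t+t_0$ and $\rho\ge\tilde\rho$. Beyond the outer edge, $\mathcal Q[J]=lV_t>\tilde\varpi_l^2$. Inserting the lowest eigenfunction of the first trap into (14) gives $\varpi_l>\tilde\varpi_l$.

For $U_0=0$ we have $\varpi_l^2=l$, whereas $\tilde\varpi_l^2<l\max\tilde V_t<l$.

For $U_0>U_c$, the profile (12) translates rigidly in $t$. The $l=0$ form $\int2t\rho f_t^2\,dt$ then increases strictly on nonconstant functions while the norm is unchanged, so the min–max principle applies. A constant radial function gives the stated bound on $\varpi_l$. ∎

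These are the trends seen in [2], now established for all barrier widths and all $l$. Each radial level crosses each $\varpi_l$ at most once in the toroidal regime. The Kohn frequency tends to zero as $U_0\to\infty$, so in the hydrodynamic regime it does not saturate.

### 3.2. Quantum and thermal fluctuations

We return to a general trap and put $\tau=T/\varepsilon=k_BT/\hbar\omega$.

**Theorem 2.** *As $\varepsilon\to0$, uniformly for $x$ in the bulk and $T\ge0$,*

$$2\pi\varepsilon^2\tilde n(x)=\tfrac12\rho(x)+\varepsilon\,\mathcal C(x,\tau)+o(\varepsilon+T),\tag{15}$$

*where*

$$\mathcal C(x,\tau)=\tau\log\frac{e^\gamma\tau\,\mathcal R(x,0)}{2\sqrt{\rho(x)}}+2\tau\sum_{n\ge1}\Theta(x,2\pi n\tau)\quad(\tau>0),\qquad\mathcal C(x,0)=\frac1\pi\int_0^\infty\Theta(x,s)\,ds.\tag{16}$$

*Proof.* Evaluate (4) between $\eta_\delta$ and $\eta_{\delta'}$, and multiply by $2\pi\varepsilon^2$. The last term is $O(\varepsilon^2)$ by Lemma 1.

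Fix $M\ge M_0$. From each $X'+Y$ we subtract a translation-invariant reference with symbol

$$\frac{2(e'+\rho_0)}{e'(e'+2\rho_0)+\nu^2}.$$

For $|\nu_n|\ge M\varepsilon$ we take $e'=e+W(x)$, so that the reference is $X_0+Y_0$. At lower frequencies we take $e'=e$. For $n=0$ we evaluate the reference at $\nu=T$.

*The references.* First ignore the shift $W(x)$, and put $E^2=e(e+2\rho_0)$. As $\delta,\delta'\to0$, the references and the term $-\frac12$ in (4) add up to the absolutely convergent integral

$$\int_0^\infty\!de\Big\{\frac{e+\rho_0}{E}\Big[\frac12\coth\frac E{2T}-\frac TE+\frac{TE}{E^2+T^2}\Big]-\frac12\Big\}=\frac{\rho_0}2 .$$

To evaluate it, use $E\,dE=(e+\rho_0)\,de$. The temperature-dependent part integrates to zero, and the rest equals $\frac12\lim_{e\to\infty}(E-e)$.

To restore the shift, let

$$\Sigma(e)=T\sum_{|\nu_n|\ge M\varepsilon}\frac{e+\rho_0}{E^2+\nu_n^2}.$$

We have $\Sigma(\infty)=\frac12$, $\Sigma'$ is integrable at infinity, and $\Sigma=O(1/M\varepsilon)$ for $|e|\lesssim\varepsilon^2$. The shift therefore adds

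$$\tfrac12W(x)-\int_0^{W(x)}\Sigma\,de=O(\varepsilon^2+\varepsilon/M).$$

*High frequencies.* By Lemma 3, the differences from the references contribute

$$O\Big(\varepsilon^2\,T\!\!\sum_{|\nu_n|\ge M\varepsilon}\!\!\nu_n^{-2}\Big)=O(\varepsilon/M),$$

and dominated convergence applies as $\delta,\delta'\to0$. By Lemma 2, the corresponding tail of $\varepsilon\mathcal C$ is also $O(\varepsilon/M)$.

*Low frequencies.* The reference is $(e+e_1)^{-1}+(e+e_2)^{-1}$ with $e_1e_2=\nu^2$. By (5), the finite parts of these two terms add up to $\log(2e^{-2\gamma}\varepsilon^2/|\nu|)$. By Lemma 4, the difference from the reference is

$$\Theta(x,|\nu_n|/\varepsilon)+O(M^{-2})+o(1)\qquad(n\ne0).$$

For $n=0$ it is the logarithm in (16), with the same error. The total weight of these frequencies is $O(T+M\varepsilon)$. At $T=0$ the sum is an integral, and the logarithmic singularity at $\nu=0$ is integrable.

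Thus $\langle\eta_\delta,\Gamma\eta_{\delta'}\rangle$ converges, and by (F1) its limit is $\tilde n(x)$. The total error is at most $(\varepsilon+T)(C/M+o(1))$. Let $\varepsilon\to0$ and then $M\to\infty$. ∎

In physical units, (15) is (1). At $T=0$ the leading depleted fraction $\tilde n/n_c=mg/4\pi\hbar^2$ is the same in every trap. Thus $\mathcal C(x,0)$ is the first term through which the geometry affects this fraction.

At fixed $T>0$ the sum in (16) is negligible. Then, uniformly in the bulk,

$$2\pi\varepsilon^2\tilde n(x)-T\log\frac{e^\gamma T}{2\varepsilon}\longrightarrow\Phi(x):=\frac{\rho(x)}2+T\log\frac{\mathcal R(x,0)}{\sqrt{\rho(x)}}.\tag{17}$$

The shape of the thermal part is independent of temperature. It is set by the ratio of the length $\mathcal R$ to the local sound speed $\sqrt\rho$.

**Proposition 3 (pancake).** *Let $V=r^2/2$, and choose $R_0$ so that $\mu=\frac12$. Then*

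$$\mathcal C(0,0)=\frac1{\sqrt2}\Big[-1+\sum_{n\ge1}\Big(\frac{n+1/2}{\sqrt{n(n+1)}}-1\Big)\Big]\approx-0.620 .\tag{18}$$

*The centre is a strict local maximum of $\Phi$ for $T<T_*$ and a strict local minimum for $T>T_*$, where*

$$\frac{T_*}\mu=\frac1{3+2\Xi}\approx0.191,\qquad\Xi=\sum_{n\ge1}\frac1{n(2n^2-1)}.\tag{19}$$

*Proof.* Expand $2\pi\rho\,G_0=\sum_lk_l(r)e^{il\varphi}$ for two points at the same radius, separated by the angle $\varphi$. Since $\sum_{l\ge1}\cos(l\varphi)/l=-\log|2\sin(\varphi/2)|$, we have

$$\log\mathcal R(r,0)=\log r+k_0+\sum_{l\ge1}(2k_l-1/l).\tag{20}$$

The $k_l$ are unchanged if $\rho$ is multiplied by a constant, so we compute them with $\rho=1-r^2$. All remainders below are $o(r^2)$.

For $l=0$, direct integration gives

$$k_0=(1-r^2)\Big[\int_0^r\frac{\xi^3\,d\xi}{1-\xi^2}+\int_r^1\frac{1-\xi^2}{\xi}\,d\xi\Big]=-\log r-\tfrac12+r^2(\log r+1)+\dots$$

For $l=1$, put $\alpha_\pm=1\pm1/\sqrt2$. The solutions regular at the centre and at the edge are, respectively,

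$$r\,{}_2F_1(\alpha_+,\alpha_-;2;r^2)=r\big(1+r^2/4+\dots\big),$$

$$r\,{}_2F_1(\alpha_+,\alpha_-;1;1-r^2)\propto r\big[r^{-2}-\log r-\tfrac12\Upsilon+\dots\big].$$

The second expansion is formula 15.3.12 of [12]. In terms of the digamma function $\psi$,

$$\Upsilon=\psi(\alpha_+)+\psi(\alpha_-)-\psi(1)-\psi(2)=-1-2\Xi .$$

The function $k_1$ is $(1-r^2)/2$ times the product of these two series. Hence

$$2k_1-1=r^2\big(\Xi-\tfrac14-\log r\big)+\dots$$

For $l\ge2$, use the variable $\log r$. Then $k_l$ is the diagonal Green function of $-\partial^2+l^2+r^2Q$, where $Q=\nabla^2\sqrt\rho/\sqrt\rho=-2+O(r^2)$. This operator is bounded below by $l^2$. Apply (6) with $\Psi_0=e^{-l|\log(r'/r)|}/2l$, cut off beyond $r'=\frac12$. For $r\le\frac14$ this gives

$$2k_l-\frac1l=\frac{r^2}{l(l^2-1)}+O\big(r^4|\log r|/l^2\big).$$

The leading terms sum to $r^2/4$. The logarithms cancel in (20), leaving

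$$\log\mathcal R(r,0)=-\tfrac12+(1+\Xi)r^2+\dots$$

Therefore $\Phi(r)-\Phi(0)=[T(\frac32+\Xi)-\mu/2]\,r^2+\dots$, which proves (19).

For the actual profile $\rho=(1-r^2)/2$, the radial modes are $\sqrt{(2n+1)/\pi}\,P_n(1-2r^2)$, with squared frequencies $2n(n+1)$. Equation (8) and $\log\mathcal R(0,0)=-\frac12$ give

$$\Theta(0,s)=-\int_0^1\frac{2\xi\,d\xi}{2\xi^2+s^2}+\sum_{n\ge1}\Big[\frac{2n+1}{2n(n+1)+s^2}-\int_n^{n+1}\frac{2\xi\,d\xi}{2\xi^2+s^2}\Big].$$

The $n$th bracket is $O(n/(n^2+s^2)^2)$, so we may integrate over $s$ term by term. This yields (18). ∎

The calculation in [2] has $k_BT$ of the order of $\mu$ or larger, well above $T_*$, and it shows a dip. A local-density calculation with a fixed lower cutoff on the quasiparticle energy would miss this dip. As $E\,dE=(e+\rho)\,de$, its thermal part is exactly independent of position.

### 3.3. Thin toroids and the quasi-one-dimensional criterion

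Consider the toroid (12), with radii $r_1<r_2$ and width $w=r_2-r_1$. Let $\rho$ attain its maximum $\rho_m$ at $r_c$. Define

$$\Lambda=\frac{r_1^2}{r_2^2-r_1^2}=\frac1\kappa\log\frac{U_0}{U_c},\qquad I=\int_{r_1}^{r_2}\frac{\rho\,dr}r,\qquad I_0=\int_{r_1}^{r_2}r\,dr.\tag{21}$$

For a thin ring, $\Lambda\simeq r_1/2w$.

**Theorem 4.** *Let $\kappa\le\kappa_0$ and $\Lambda\ge2$, and fix a band $z_0\le z\le1-z_0$ containing $r_c$. On this band, with constants depending only on $\kappa_0$ and $z_0>0$,*

$$\mathcal C(x,0)=\frac{\rho(x)}{\sqrt{II_0}}\,\big(\log\Lambda+O(1)\big),\qquad\log\frac{\mathcal R(x,0)}{w}=\frac{\pi^2\rho(x)}{3I}+O(1).\tag{22}$$

*Here $I\asymp\rho_m/\Lambda$ and $\sqrt{II_0}\asymp w\sqrt{\rho_m}$. At every $T>0$, each maximum of $\Phi$ on the band lies within $Cw/\sqrt\Lambda$ of $r_c$, with $C$ independent of $T$.*

*Proof.* Rescale so that $w=\rho_m=1$, measuring $s$ in units of $\sqrt{\rho_m}/w$. By (12), $\rho\asymp z(1-z)$, $\rho_{zz}\asymp-1$, and the derivatives of $\rho$ are uniformly bounded. Also $r\asymp\Lambda$, $I\asymp1/\Lambda$ and $I_0\asymp\Lambda$. Lemma 2 thus holds uniformly in $\Lambda$. In particular, $\log\mathcal R(x,1)$ and $\log\mathcal R(x,2)$ are $O(1)$.

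The diagonal Green function of angular momentum $l$ is

$$g_l(s)=\sup_f\Big\{2f(r)-\int\big[\rho f'^2+(\rho l^2/\xi^2+s^2)f^2\big]\xi\,d\xi\Big\}.$$

Split $f$ into its mean with respect to the weight $(\rho l^2/\xi^2+s^2)\xi$ and a remainder. This gives exactly

$$g_l=\frac1{l^2I+s^2I_0}+g_l^\perp .$$

For $l=0$ the weight is $\xi$, and the first term is the constant mode, which $G_s$ omits.

Let $\Pi(\xi)$ be the normalized cumulative weight. The remainder satisfies $f(r)=\int f'\,(\Pi-1_{\xi>r})\,d\xi$. Uniformly in $l$ and $s$, we have $\Pi\lesssim z$ and $1-\Pi\lesssim1-z$. Cauchy–Schwarz therefore gives

$$0\le g_l^\perp\le\int\frac{(\Pi-1_{\xi>r})^2}{\xi\rho}\,d\xi\lesssim\frac1\Lambda .$$

Now use (8) with $s'=1$ and $0\le s\le1$. The terms $g_l^\perp$ with $|l|\le\Lambda$ contribute $O(1)$ in total. For $|l|>\Lambda$, Hardy's inequality bounds every eigenvalue below by a positive constant. The contribution of these sectors to (8) is thus at most a constant times $\log[\mathcal R(x,1)/\mathcal R(x,2)]=O(1)$. Finally, $\sum_l(l^2I+I_0)^{-1}$ and $\sum_{|l|>\Lambda}(l^2I)^{-1}$ are both $O(1)$. Hence

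$$\log\mathcal R(x,s)=\rho(x)\sum_{l\ne0}\frac1{l^2I+s^2I_0}+O(1),\qquad0\le s\le1.$$

Setting $s=0$ gives the second formula in (22). Integrating over $s$, and using Lemma 2 for $s\ge1$, gives

$$\mathcal C(x,0)=\frac{2\rho(x)}{\pi\sqrt{II_0}}\sum_{l\ge1}\frac1l\arctan\frac{\sqrt{I_0/I}}l+O(1).$$

Since $\sqrt{I_0/I}\asymp\Lambda$, this is the first formula.

On the band, $\Phi=(\frac12+\pi^2T/3I)\rho+O(T)$, up to an additive constant. At any maximum, therefore, $1-\rho\lesssim I\asymp1/\Lambda$. The uniform concavity of $\rho$ gives the stated distance. ∎

By (17), the maxima of $\tilde n$ on the band approach those of $\Phi$ as $\varepsilon\to0$. Theorem 4 thus proves the merging of maxima observed in [2], with a rate. The mechanism is visible in (22). Phase fluctuations that are uniform across the ring contribute a thermal density proportional to $\rho$, and this term exceeds the other spatial variations by a factor of order $\Lambda$.

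At $T=0$, the same modes raise the depleted fraction above its local-density value by a term proportional to $\log\Lambda$. At the centre of the pancake, (18) gives the opposite sign.

The controlling parameter is $\Lambda$, and it is not determined by $U_0/\mu$. Two limits of (12) and (21) show this.

- **Wide barrier.** Let $\kappa\to0$ with $U_0=(1+\sqrt\kappa)U_c$. Then $U_0/\mu\to1$ while $\Lambda\sim\kappa^{-1/2}\to\infty$. The ring becomes arbitrarily thin and the maxima merge, although $\mu\ll U_0$ fails.
- **Narrow barrier.** Let $\kappa\to\infty$ with $U_0=\kappa U_c$. Then $U_0/\mu\to\infty$ while $\Lambda=(\log\kappa)/\kappa\to0$. The cloud is a disk with a vanishingly small hole, although $\mu\ll U_0$ holds.

In the Thomas–Fermi regime, the thin-ring condition should therefore read

$$\log(U_0/U_c)\gg\kappa=\frac{r_2^2-r_1^2}{2\sigma^2}.$$

## 4. Conclusions

Equations (15) and (16) give the bulk non-condensate density of a large 2D Bogoliubov gas in a general smooth trap, at any temperature, including its leading geometric term. They yield the quantum correction at the centre of a pancake and the threshold $k_BT_*\approx0.191\mu$ for its central dip. For a thin toroid, they yield a logarithmic enhancement of the depletion and the merging of the condensate and thermal maxima. Along the deformation, the lowest hydrodynamic mode of every nonzero angular momentum softens strictly. The condition $\mu\ll U_0$ is replaced by an explicit condition on the aspect ratio.

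These results have definite limits. Theorem 1 concerns the hydrodynamic frequencies. Theorem 2 concerns the full BdG equations as $\varepsilon\to0$, but it omits the Popov feedback of $\tilde n$ on the condensate, so its physical use requires $\tilde n\ll n_c$. It does not cover the edge layer, the exterior of the cloud or the point $U_0=\mu$. In particular, we make no claim about the total number of non-condensate atoms, or about the dynamics of defect formation.
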